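\documentclass[10pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Multisections of Lagrangian fibrations of $K3^{[n]}$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
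We determine the greatest common divisor of the degrees of multisections of a very general projective Lagrangian fibration of $K3^{[n]}$ type, in every dimension and for every polarization. Every degree of an integral Hodge class on the fiber turns out to be the degree of an algebraic cycle. We also obtain a sharp period-index bound for the generic fiber, which exceeds $\per^n$ by a factor $2$ for even periods.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective irreducible holomorphic symplectic (IHS) manifold of dimension $2n\geq 4$, with Beauville--Bogomolov form $q$. By Matsushita \cite{Ma}, a fibration $f$ of $X$ over a normal base of intermediate dimension is Lagrangian, and its smooth fibers are abelian varieties of dimension $n$.

Bogomolov and Kurnosov \cite{BK} studied two questions about $f$. The first is whether the base is $\PP^n$. This was proved for smooth bases in \cite{Hwa} and for fourfolds in \cite{HX}, and the preprint \cite{OA} gives a proof in general. A classification of IHS manifolds with $b_2\geq 5$ has since been announced, see \cite{EM}.

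The second question is when $f$ has a section, and how far cohomology detects it. Section 3 of \cite{BK} treats the case of degree one: a rational section is obtained there from two multisections of coprime degrees, or from a $(p,p)$-class of degree one on the fiber. Most fibrations have no rational section, and the question then concerns the following numbers.

\begin{definition}
A {\bf multisection} of $f:X\to\PP^n$ is an $n$-dimensional subvariety dominating $\PP^n$. The {\bf index} $\ind(f)$ is the greatest common divisor of the degrees of multisections. The {\bf Hodge index} $\ind_H(f)$ is the greatest common divisor of the degrees on a fiber of the Hodge classes in $H^{2n}(X,\Z)$. The {\bf period} $\per(f)$ is the order of the generic fiber as a torsor under its Albanese variety.
\end{definition}

Clearly $\ind_H$ divides $\ind$. By Lang and Tate \cite{LT}, $\per\mid\ind\mid\per^{2n}$. For elliptic K3 surfaces $\ind=\per$ by Ogg \cite{Ogg}. These numbers are not deformation invariants, so the deformation type of $X$ does not determine them.

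We compute the index when $X$ is of $K3^{[n]}$ type. The answer is expressed in the following lattice.

\begin{theorem}[Markman, {\cite[Section 9]{M1}}]\label{markman}
For $X$ of $K3^{[n]}$ type there is a primitive embedding of $H^2(X,\Z)$ into the lattice $\Lambda=U^4\oplus E_8(-1)^2$, canonical up to isometries of $\Lambda$. Its orthogonal complement is $\Z v$ with $v^2=2n-2$. If an isometry between the second cohomology lattices of two such manifolds extends to $\Lambda$, then it is a parallel transport operator up to sign.
\end{theorem}

We extend the Hodge structure to $\Lambda$ so that $v$ has type $(1,1)$. Let $N\subset\Lambda$ be the lattice of Hodge classes, so that $T=N^\perp$ is the transcendental lattice of $X$. Let $w\in N$ be the primitive class on the ray of $f^*\mathcal O(1)$. Define positive integers $m$ and $\nu$ by
$$\pr{N}{w}=m\Z,\qquad \pr{N\cap w^\perp}{v}=\nu\Z .$$
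Since $v\in N\cap w^\perp$, the number $\nu$ divides $2n-2$. Choose $u_0\in N$ with $\pr{u_0}{w}=-m$, and put
$$e=\text{the order of }\ \pr{u_0}{v}+n-1\ \text{ in }\Z/\nu .$$
This does not depend on $u_0$. It does not depend on the sign of $v$ either, because $n-1\equiv-(n-1)$ modulo $\nu$.

\begin{theorem}\label{main}
Let $f:X\to\PP^n$ be a Lagrangian fibration of a projective manifold of $K3^{[n]}$ type, $n\geq2$.
\begin{itemize}
\item[1)] The index of $f$ divides $m^ne$.
\item[2)] If $X$ has Picard number at most $10$ and $\End_{\rm Hdg}(T_\Q)=\Q$, then
$$\ind(f)=\ind_H(f)=m^ne .$$
\end{itemize}
\end{theorem}

The hypotheses of 2) hold for a very general deformation preserving $f$ and any given polarization. Thus for these fibrations the Hodge type statement of \cite{BK} is valid in all degrees. Recall that the divisibility of $w$ is the positive generator of $q(w,H^2(X,\Z))$.

\begin{corollary}\label{perind}
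Assume that $X$ is of $K3^{[n]}$ type and has Picard number two, that $\End_{\rm Hdg}(T_\Q)=\Q$, and that $w$ has divisibility one. Then
$$\ind(f)\ \big|\ \gcd(2,\per(f))\cdot\per(f)^n .$$
For every $n\geq2$ and every value of the period there is such a fibration for which equality holds.
\end{corollary}

The factor $2$ does not appear for elliptic K3 surfaces. At large primes the formula of Theorem \ref{main} is elementary and holds for every deformation type, see Proposition \ref{alltypes}. The content of the theorem lies at the small primes. We do not obtain the exact index for the other deformation types. Nor do we address the case $b_2\leq4$, which the announced classification leaves open.

We use the description of these fibrations as twisted Beauville--Mukai systems, due to Markman \cite{M2} and Huybrechts and Mattei \cite{HM}. The upper bound is a twisted form of the classical count of $m^n$ maximal line subbundles in a general rank $m$ bundle on a curve of genus $n$, see \cite{OT}. Bounding an index from below by integral Hodge classes is a known method for Brauer classes \cite{Hot,dJP}, and the bound $\per^n$ for Brauer classes on IHS manifolds was proposed by Huybrechts \cite{Hu3}.

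\section{Degrees of Hodge classes}

Here we show that $m^ne$ divides $\ind_H(f)$. The idea is as follows. There is an integral isotropic class $x$ which differs from a multiple of $w/m$ by an isotropic transcendental class. A Hodge class cannot distinguish $x$ from this multiple of $w/m$, and this gives the factor $m^n$. The factor $e$ comes from transferring to $x$ a relation satisfied by a second Chern class attached to $w$.

Let $S$ be a projective K3 surface. We give $H^*(S,\Z)$ the Mukai pairing
$$\pr{(r,c,s)}{(r',c',s')}=c\cdot c'-rs'-r's .$$
A class $B\in H^2(S,\Q)$ defines an element $\alpha$ of $\Br(S)=\Hom(T(S),\Q/\Z)$ by $\alpha(t)=B\cdot t$. It also defines a Hodge structure $\widetilde H(S,B)$ on $H^*(S,\Z)$, whose $(2,0)$-part is spanned by $\exp(B)\sigma_S=(0,\sigma_S,B\cdot\sigma_S)$. Mukai vectors of $\alpha$-twisted sheaves are Hodge classes in it \cite{HS}.

Let $v=(0,C,s)$ be primitive, with $C\in\Pic(S)$ nef and $C^2=2n-2$. For a general polarization, the moduli space $M$ of stable $\alpha$-twisted sheaves with Mukai vector $v$ is a projective manifold of $K3^{[n]}$ type. There is a Hodge isometry $v^\perp\simeq H^2(M,\Z)$, and it realizes the embedding of Theorem \ref{markman}. The support map
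$$g:M\to|C|\simeq\PP^n$$
is a Lagrangian fibration, and $h=c_1(g^*\mathcal O(1))$ corresponds to $\pm(0,0,1)$. For these facts see \cite{Y}, \cite[Section 11]{BM} and \cite[Section 4.1]{Hu2}. We call $g$ a twisted Beauville--Mukai system.

By Saint-Donat \cite{SD} there are two cases. Either $|C|$ is base point free and its general member is a smooth curve of genus $n$, or $C=\Gamma+nF$, where $|F|$ is an elliptic pencil with section $\Gamma$. In the second case $C\cdot F=1$.

The next lemma is essentially contained in \cite{M2,HM}. We recall the argument to fix the identifications.

\begin{lemma}\label{model}
Let $f$ be as in Theorem \ref{main}. There is a Hodge isometry $\Lambda\simeq\widetilde H(S,B)$ which sends $w$ to $(0,0,1)$ and $v$ to $(0,C,s)$ with $C$ nef. The fibration $f$ is birational to the corresponding twisted Beauville--Mukai system $g$, and $\ind_H(f)=\ind_H(g)$. Moreover, $m$ is the order of $\alpha$, and $\nu\Z=C\cdot\Pic(S)$.
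\end{lemma}

\begin{proof}
By surjectivity of the period map, $w^\perp/\Z w$ is Hodge isometric to $H^2(S,\Z)$ for a K3 surface $S$. The image $C$ of $v$ has positive square, so $S$ is projective. Composing the isometry with $\pm1$ and with reflections in $(-2)$-curves, we make $C$ nef. A choice of hyperbolic plane containing $w$ now identifies $\Lambda$ with $H^*(S,\Z)$ in such a way that $w=(0,0,1)$. The period has the form $(0,\sigma_S,\lambda)$. An ample class of $X$ is a vector $(r,c,s')$ with $r\neq0$, orthogonal to the period. Hence $\lambda=B\cdot\sigma_S$ for $B=c/r$.

By Theorem \ref{markman}, the resulting Hodge isometry $H^2(X,\Z)\to H^2(M,\Z)$ is a parallel transport operator after a choice of sign. It then preserves positive cones, so it sends $w$ to $h$. By \cite[Theorem 1.6]{M1} it is the composition of $\varphi_*$, for a birational map $\varphi:X\dashrightarrow M$, with an element of the group generated by reflections in prime exceptional divisors. Both $\varphi_*w$ and $h$ lie in the closed fundamental chamber of this group, so $\varphi_*w=h$. Therefore $\varphi$ identifies the two fibrations. By \cite[Section 4]{Hu1}, $\varphi_*$ extends to an isomorphism of integral cohomology rings preserving the Hodge structures. This gives $\ind_H(f)=\ind_H(g)$.

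Finally, a vector $(r,c,s')$ lies in $N$ exactly when $c-rB\in\Pic(S)_\Q$, and its product with $w$ is $-r$. The last assertion follows.
\end{proof}

From now on we work with $g:M\to\PP^n$ and identify $\Lambda$ with $\widetilde H(S,B)$.

There is a universal sheaf $\mathcal E$ on $S\times M$, twisted by $\alpha$ and by a class $\beta\in\Br(M)$. As $H^3(M,\Z)=0$ by \cite{M3}, the class $\beta$ lifts to some $B'\in H^2(M,\Q)$. The construction of \cite[Section 1]{HS} turns $\mathcal E$ into a class $\mathcal U$ in the ordinary topological $K$-theory of $S\times M$. This class vanishes off the support of $\mathcal E$, and $\ch(\mathcal U)\exp(-B-B')$ is a Hodge class.

We identify $\Lambda$ with the topological $K$-group of $S$ by means of the Mukai vector. For $x\in\Lambda$ put
$$E_x=-p_{M!}(x^\vee\otimes\mathcal U)\in K^0(M),\qquad \phi(x)=c_1(E_x)\in H^2(M,\Z).$$
The class $E_x$ has rank $\pr xv$, and $\phi$ is linear. To remove the dependence on $B'$ we set
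$$\eta=\frac{\phi(v)}{2n-2},\qquad \ch(E_x)\exp(-\eta)=\sum_{j\geq0}\kappa_j(x),\quad \kappa_j(x)\in H^{2j}(M,\Q).$$
By Riemann--Roch,
\begin{equation}\label{grr}
\sum_j\kappa_j(x)=-p_{M*}(x^\vee\,\xi),\qquad\text{where } \xi=\ch(\mathcal U)\exp(-\eta)\sqrt{\td_S}.
\end{equation}
Since $v$ is a Hodge class, $\eta-B'$ has type $(1,1)$. So $\xi\exp(-B)$ is a Hodge class, and every $\kappa_j:\Lambda_\Q\to H^{2j}(M,\Q)$ is a morphism of Hodge structures up to a Tate twist. By construction $\kappa_1(x)=\phi(x)-\pr xv\eta$, so $\kappa_1(v)=0$. Since $c_1(\mathcal U)=C+h$, we have $\kappa_1(w)=-h$. For $x\in v^\perp$,
\begin{equation}\label{kappa}
\kappa_1(x)=\phi(x),\qquad \kappa_2(x)=\tfrac12\phi(x)^2-c_2(E_x)-\phi(x)\,\eta .
\end{equation}

\begin{lemma}\label{relation}
If $|C|$ is base point free, then $h^{n-2}\kappa_2(w)=0$ in $H^{2n}(M,\Q)$.
\end{lemma}

\begin{proof}
Take any $\gamma\in H^{2n}(M,\Q)$ and let $k=\int_M\gamma h^n$. Write
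$$\zeta=({\rm id}\times g)_*(\gamma\,\xi)=\sum_j\zeta_j\,h^j\in H^*(S\times\PP^n,\Q),\qquad \zeta_j=(r_j,b_j,s_j)\in H^*(S,\Q).$$
By \eqref{grr} we have $\pr x{\zeta_j}=\int_M\gamma\,h^{n-j}\kappa_j(x)$ for all $x$. The equalities $\kappa_0(x)=\pr xv$, $\kappa_1(w)=-h$ and $\kappa_1(v)=0$ give, in this order,
$$s_0=ks,\qquad r_1=k,\qquad b_1\cdot C=ks .$$

Let $V\subset S\times\PP^n$ be the complement of the universal curve. The class $\xi$ vanishes on the preimage of $V$, so $\zeta|_V=0$. As $|C|$ has no base points, $V$ is a bundle of affine spaces over $S$, and $H^*(V)=H^*(S)$. The universal curve has class $C+h$, so $h|_V=-C$. The part of degree four of the equality $\zeta|_V=0$ is therefore
$$s_0-b_1\cdot C+r_2\,C^2=0 .$$
Hence $r_2=0$, that is, $\int_M\gamma\,h^{n-2}\kappa_2(w)=0$. We conclude by Poincar\'e duality.
\end{proof}

\begin{lemma}\label{isotropic}
Assume that $M$ has Picard number at most $10$, and let $p$ be a prime. There are an integer $j$ prime to $p$, a non-zero isotropic vector $x_T\in T_\Q$, and a vector $y_0\in T$, such that
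$$x=x_T-\frac jm\,w\ \in\Lambda\qquad\text{and}\qquad\pr x{y_0}=j .$$
\end{lemma}

\begin{proof}
The surface $S$ has Picard number at most $9$. So $T(S)$ has rank at least $13$, and its discriminant group has at most $9$ generators. By \cite[Corollary 1.13.5]{Ni}, $T(S)=U\oplus T'$. Let $a,b$ be the standard basis of $U$. Consider the vector $b$ and the vectors
$$a-\tfrac12(t'\cdot t')\,b+t',\qquad t'\in T' .$$
They are isotropic, they generate $T(S)$, and each of them has product $1$ with $a$ or with $b$.

The map $\alpha:T(S)\to\frac1m\Z/\Z$ is onto. Hence for one of these vectors $t_0$ we have $B\cdot t_0\equiv j/m$ modulo $\Z$, with $j$ prime to $p$. (If $p\nmid m$, any of them will do, because $j$ can be changed by multiples of $m$.) Since $T_\Q=\exp(B)T(S)_\Q$, we may take
$$x_T=\exp(B)\,t_0=(0,t_0,B\cdot t_0).$$
Then $x$ is integral.

Choose $t_1\in T(S)$ with $t_0\cdot t_1=1$, and put $t=jt_1-m(B\cdot t_1)\,t_0\in T(S)$. The number $B\cdot t=m(B\cdot t_1)(j/m-B\cdot t_0)$ is an integer, so $y_0=\exp(B)\,t$ lies in $T$. Finally $\pr x{y_0}=t_0\cdot t=j$.
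\end{proof}

\begin{proposition}\label{lower}
Assume that $M$ has Picard number at most $10$ and $\End_{\rm Hdg}(T_\Q)=\Q$. Then $m^ne$ divides $k=\int_M\gamma\,h^n$ for every Hodge class $\gamma\in H^{2n}(M,\Z)$.
\end{proposition}

\begin{proof}
Fix a prime $p$ and take $j,x_T,x,y_0$ from Lemma \ref{isotropic}. The vector $x$ is isotropic and orthogonal to $v$.

By Zarhin \cite{Z}, the Hodge group of $\Lambda_\Q$ is $\SO(T_\Q)$, acting trivially on $N$. The polynomial functions
$$F(z,y)=\int_M\gamma\,\kappa_1(z)^{n-1}\kappa_1(y),\qquad G(z)=\int_M\gamma\,\kappa_1(z)^{n-2}\kappa_2(z)$$
of $z,y\in\Lambda_\Q$ are Hodge tensors, so they are $\SO(T_\Q)$-invariant. As $x_T$ is isotropic, for every $\lambda\in\Q^*$ some element of $\SO(T_\Q)$ multiplies it by $\lambda$. Letting $\lambda$ tend to $0$, we see that $F(z,z)$ and $G(z)$ take the same values at $z=x$ as at $z=-jw/m$. In particular
$$k':=\int_M\gamma\,\phi(x)^n=\Big(\frac jm\Big)^nk .$$
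The number $k'$ is an integer and $j$ is prime to $p$. So it remains to show that the $p$-part of $e$ divides $k'$.

If $|C|$ has base points, then $\nu=e=1$ and we are done. Otherwise Lemma \ref{relation} gives $G(w)=0$, and hence $G(x)=0$. Since $c_2(E_x)$ is an integral class, \eqref{kappa} gives
\begin{equation}\label{half}
\int_M\gamma\,\phi(x)^{n-1}\eta\equiv\frac{k'}2\pmod{\Z}.
\end{equation}

The lattice $\Lambda$ is unimodular, so there is $u\in\Lambda$ with
$$\pr uy=\int_M\gamma\,\phi(x)^{n-1}\phi(y)\qquad\text{for all }y\in\Lambda .$$
Taking $y=x$ and $y=v$, and using \eqref{half}, we get
\begin{equation}\label{uv}
\pr ux=k',\qquad \pr uv\equiv(n-1)k'\pmod{2n-2}.
\end{equation}

The linear form $\pr uy$ differs from $F(x,y)$ by a multiple of $\pr vy$. Therefore $u$ is fixed by the stabilizer of $x_T$ in $\SO(T_\Q)$. This stabilizer contains the Eichler transvections attached to $x_T$, so its fixed vectors in $T_\Q$ are the multiples of $x_T$. It follows that $u-\mu x\in N_\Q$ for some $\mu\in\Q$. Pairing with $y_0$ shows that $j\mu=\pr u{y_0}$ is an integer. Thus
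$$u'=ju-j\mu\,x\in N .$$

We have $\pr{u'}x=jk'$ and $\pr{u'}{x_T}=0$, so $\pr{u'}w=-mk'$. Then $u'-k'u_0$ lies in $N\cap w^\perp$, and its product with $v$ is divisible by $\nu$. Since $\pr{u'}v=j\pr uv$, we obtain from \eqref{uv}
$$k'\big(\pr{u_0}v-j(n-1)\big)\equiv0\pmod\nu .$$
The element $n-1$ of $\Z/\nu$ is killed by $2$. If $p$ is odd, its $p$-primary component is zero. If $p=2$, then $j$ is odd and $-j(n-1)\equiv n-1$. In both cases $k'$ kills the $p$-primary component of $\pr{u_0}v+n-1$, as required.
\end{proof}

\section{Existence of multisections}

We now construct cycles of the predicted degree. No assumption on the Picard number or on $T$ is needed for this. Let $K$ be the function field of $|C|$, let $C_K$ be the generic curve, and let $P$ be the generic fiber of $g$. Then $\ind(g)$ generates the group of degrees of zero-cycles on $P$.

The curve $C_{\bar K}$ is either smooth or a rational curve with $n$ elliptic tails. In both cases $P_{\bar K}$ parametrizes twisted line bundles of one fixed multidegree. Indeed, a sheaf that is not locally free at a separating node is decomposable, and stability confines the degree on each tail to an open interval of length one. So $P_{\bar K}$ is isomorphic to the Jacobian of $C_{\bar K}$. We write $\Theta$ for its principal polarization.

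\begin{lemma}\label{sylow}
Let $\Sigma$ be a finite \'etale $K$-scheme of degree $d>0$, let $l$ be an integer, and let $p$ be a prime. There is a finite extension $K'/K$ such that $\Sigma_{K'}$ has a zero-cycle of degree $l$ and
$$\ord_p[K':K]\leq\max(0,\ \ord_pd-\ord_pl).$$
\end{lemma}

\begin{proof}
Let $Q$ be a Sylow $p$-subgroup of the Galois group of a splitting field of $\Sigma$. It has an orbit on $\Sigma(\bar K)$ of size $p^a$ with $a\leq\ord_pd$. Let $Q_0$ be the stabilizer of a point of this orbit, and put $b=\min(a,\ord_pl)$. As $Q$ is a $p$-group, there is a subgroup $Q_1$ with $Q_0\subset Q_1\subset Q$ and $[Q_1:Q_0]=p^b$. Let $K'$ be its fixed field. Then $\ord_p[K':K]=a-b$, and $\Sigma_{K'}$ has a closed point of degree $p^b$, which divides $l$.
\end{proof}

Twisted vector bundles have no integral Chern classes in general. The following lemma provides one when the rank is $n-1$.

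\begin{lemma}\label{porteous}
Let $K'/K$ be a finite extension, and let $W_0\neq0$ and $W_1$ be $\beta$-twisted vector bundles on $P_{K'}$ with ${\rm rk}\,W_1-{\rm rk}\,W_0=n-1$. Then $P_{K'}$ has a zero-cycle of degree $\int c_n(W_1-W_0)$, where the Chern class is computed on $P_{\bar K}$ after trivializing $\beta$.
\end{lemma}

\begin{proof}
The scheme $\PP(W_0)$ of lines in $W_0$ is a Severi--Brauer scheme over $P_{K'}$, of dimension $n+{\rm rk}\,W_0-1={\rm rk}\,W_1$. Its tautological line bundle $\mathcal O(-1)$ is $\beta$-twisted, so $\mathcal Hom(\mathcal O(-1),W_1)$ is an ordinary vector bundle. Its top Chern class is a zero-cycle, which we push forward to $P_{K'}$. The degree can be computed over $\bar K$, where it is given by the Porteous formula.
\end{proof}

\begin{proposition}\label{upper}
For every twisted Beauville--Mukai system, $\ind(g)$ divides $m^ne$.
\end{proposition}

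\begin{proof}
By de Jong's theorem \cite{dJ} there is an $\alpha$-twisted vector bundle $\mathcal V$ of rank $m$ on $S$. We take its Mukai vector as $u_0$, and put $l=n-1-\pr{u_0}v$. The order of $l$ in $\Z/\nu$ is $e$.

Fix a prime $p$. Take a divisor of degree $\nu$ on $C$, and add to it an ample divisor multiplied by a large power of $p$. A general curve $D\subset S$ in the resulting very ample class is smooth, and $\ord_p(D\cdot C)=\ord_p\nu$. The intersection $\Sigma=D_K\cap C_K$ is \'etale over $K$. By Lemma \ref{sylow} there is an extension $K'/K$ with $\ord_p[K':K]\leq\ord_pe$, and a zero-cycle $\sum a_iz_i$ of degree $l$ on $\Sigma_{K'}$.

By Tsen's theorem there is an $\alpha$-twisted line bundle $\mathcal L$ on $D$. Let $\pi$ denote the projection of $C_{K'}\times P_{K'}$ to $P_{K'}$. Consider the class
$$W=-R\pi_*(\mathcal E\otimes\mathcal V^\vee)+\sum_ia_i\,\pi_*\big((\mathcal E\otimes\mathcal L^\vee)|_{z_i\times P_{K'}}\big).$$
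It is a difference of $\beta$-twisted vector bundles on $P_{K'}$: the first term is represented by such bundles in the usual way, after twisting by a high multiple of $D$. The rank of $W$ is $\pr{u_0}v+l=n-1$.

Over $\bar K$ we can trivialize $\alpha$ on the curve and $\beta$ on $P$ in such a way that $\mathcal E$ becomes a Poincar\'e bundle, normalized at a smooth point of the curve. Its restrictions to $\{z\}\times P_{\bar K}$ are then numerically trivial. By Grothendieck--Riemann--Roch, applied to each component of the curve, we have numerically
$$\ch(W)=n-1+m\Theta .$$
Therefore $c(W)=\exp(m\Theta)$ and $\int c_n(W)=m^n$.

By Lemma \ref{porteous} there is a zero-cycle of degree $m^n$ on $P_{K'}$, and so there is one of degree $m^n[K':K]$ on $P$. Thus $\ord_p\ind(g)\leq\ord_p(m^ne)$ for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The generic fibers of $f$ and $g$ are birational torsors under abelian varieties, so they are isomorphic. By Lemma \ref{model} we may therefore replace $f$ by $g$. Part 1) is Proposition \ref{upper}. Under the hypotheses of 2), Proposition \ref{lower} gives $m^ne\mid\ind_H(g)\mid\ind(g)\mid m^ne$.
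\end{proof}

\begin{proof}[Proof of Corollary \ref{perind}]
Since $v=(0,C,s)$ is primitive, the divisibility of $w$ in $v^\perp$ is the largest integer dividing $C$. So $\Pic(S)=\Z C$, the curve $C_K$ is smooth, and $\nu=2n-2$. We first compute the period. A torsor under an abelian variety is trivial exactly when its index is one.

The $k$-th multiple of $P$ is a component of the scheme of $\alpha^k$-twisted line bundles on $C_K$. It is the generic fiber of a twisted Beauville--Mukai system on $(S,kB)$, whose Mukai vector is primitive because $C$ is. Theorem \ref{main} applies to this system. Hence the $k$-th multiple of $P$ can be trivial only if $m\mid k$.

Let $k=im$ and $\delta=m(n-1)-\pr{u_0}v$. The map $\mathcal N\mapsto\det(\mathcal N\otimes\mathcal V^\vee)^{\otimes i}$ identifies the $k$-th multiple of $P$ with $\Pic^{i\delta}(C_K)$. This is the generic fiber of the untwisted system with Mukai vector $(0,C,i\delta+1-n)$. By Theorem \ref{main} its index is the order of $i\delta$ in $\Z/(2n-2)$. Consequently
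$$\per(f)=m\,e',\qquad e'=\text{the order of }\delta\text{ in }\Z/(2n-2).$$
If $m$ is odd, then $e=e'$. If $m$ is even, then $e$ is the order of $\delta+n-1$, so $e\mid2e'$. In both cases $\ind(f)=m^ne$ divides $\gcd(2,\per(f))\per(f)^n$.

For sharpness, let $m\geq1$ be given. Take a very general polarized K3 surface $(S,C)$ of degree $2n-2$, and a primitive vector $\tau$ in a hyperbolic plane $U\subset T(S)$. Put
$$B=\tau/m,\qquad v=(0,C,n-1),\qquad u_0=(m,\tau,0).$$
Then $\alpha$ has order $m$ and $\pr{u_0}v=-m(n-1)$. So $\delta=m(2n-2)$, and the period is $m$. The number $e$ is the order of $(1-m)(n-1)$ in $\Z/(2n-2)$, which is $\gcd(2,m)$. The index is therefore $\gcd(2,m)\,m^n$.
\end{proof}

The first step of Proposition \ref{lower} does not use moduli of sheaves, and it gives a partial answer for every deformation type. By the Fujiki relation there is a constant $c\in\Q_{>0}$, depending only on the deformation type, such that $\int_Xy^nL^n=c\,q(y,L)^n$ for all $y$ and all isotropic $L$.

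\begin{proposition}\label{alltypes}
Let $f:X\to\PP^n$ be a Lagrangian fibration of a projective IHS manifold with $b_2\geq5$, whose transcendental lattice $T$ satisfies $\End_{\rm Hdg}(T_\Q)=\Q$. Assume that $\Pic(X)=\Z L\oplus\Z H$, where $L=f^*\mathcal O(1)$. Let $p$ be an odd prime not dividing the discriminant of $H^2(X,\Z)$, with $\ord_pc=0$. Then
$$\ord_p\ind(f)=\ord_p\ind_H(f)=n\cdot\ord_pq(H,L).$$
\end{proposition}

\begin{proof}
The cycle $H^n$ has degree $c\,q(H,L)^n$ on a fiber, which gives the upper bound. For the lower bound we may assume that $p$ divides $q(H,L)$.

Write $H^2(X,\Z_p)=U\oplus T_0$ with $L\in U$. As $H$ and $L$ are independent modulo $p$, the component of $H$ in $T_0$ is non-zero modulo $p$. The lattice $T_0$ is unimodular of rank at least three, so it is spanned by isotropic vectors. Choose an isotropic $x\in T_0$ such that $q(x,H)$ is a unit. Then
$$x=x_T+\frac{q(x,H)}{q(H,L)}\,L,$$
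where $x_T\in T\otimes\Q_p$ is isotropic. For an integral Hodge class $\gamma$, invariance under $\SO(T)$ shows as before that
$$\Big(\frac{q(x,H)}{q(H,L)}\Big)^n\int_X\gamma L^n=\int_X\gamma\,x^n\in\Z_p .\qedhere$$
\end{proof}

At the remaining primes we do not know the index for generalized Kummer and O'Grady types. For the O'Grady types we have no substitute for the twisted Picard complex $W$ used in Proposition \ref{upper}.

\begin{thebibliography}{Hwa}

\bibitem[BM]{BM} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014), 505--590.

\bibitem[BK]{BK} F. Bogomolov, N. Kurnosov, \emph{Lagrangian fibrations for IHS fourfolds}, arXiv:1810.11011.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. 123 (2004), 71--94.

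\bibitem[dJP]{dJP} A. J. de Jong, A. Perry, \emph{The period-index problem and Hodge theory}, preprint, 2022.

\bibitem[EM]{EM} P. Engel, L. Marquand, \emph{Classification of hyperk\"ahler manifolds}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[Hot]{Hot} J. Hotchkiss, \emph{Hodge theory of twisted derived categories and the period-index problem}, preprint, 2022.

\bibitem[Hu1]{Hu1} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999), 63--113.

\bibitem[Hu2]{Hu2} D. Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos. Math. 153 (2017), 586--620.

\bibitem[Hu3]{Hu3} D. Huybrechts, \emph{The period-index problem for hyperk\"ahler manifolds}, preprint, 2024.

\bibitem[HM]{HM} D. Huybrechts, D. Mattei, \emph{The special Brauer group and twisted Picard varieties}, preprint, 2023.

\bibitem[HS]{HS} D. Huybrechts, P. Stellari, \emph{Equivalences of twisted K3 surfaces}, Math. Ann. 332 (2005), 901--936.

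\bibitem[HX]{HX} D. Huybrechts, C. Xu, \emph{Lagrangian fibrations of hyperk\"ahler fourfolds}, J. Inst. Math. Jussieu 21 (2022), 921--932.

\bibitem[Hwa]{Hwa} J.-M. Hwang, \emph{Base manifolds for fibrations of projective irreducible symplectic manifolds}, Invent. Math. 174 (2008), 625--644.

\bibitem[LT]{LT} S. Lang, J. Tate, \emph{Principal homogeneous spaces over abelian varieties}, Amer. J. Math. 80 (1958), 659--684.

\bibitem[M1]{M1} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and Differential Geometry, Springer, 2011, 257--322.

\bibitem[M2]{M2} E. Markman, \emph{Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type}, in: Algebraic and Complex Geometry, Springer, 2014, 241--283.

\bibitem[M3]{M3} E. Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, Adv. Math. 208 (2007), 622--646.

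\bibitem[Ma]{Ma} D. Matsushita, \emph{On fibre space structures of a projective irreducible symplectic manifold}, Topology 38 (1999), 79--83; Addendum, Topology 40 (2001), 431--432.

\bibitem[Ni]{Ni} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem[Ogg]{Ogg} A. Ogg, \emph{Cohomology of abelian varieties over function fields}, Ann. of Math. 76 (1962), 185--212.

\bibitem[OT]{OT} C. Okonek, A. Teleman, \emph{Gauge theoretical equivariant Gromov--Witten invariants and the full Seiberg--Witten invariants of ruled surfaces}, Comm. Math. Phys. 227 (2002), 551--585.

\bibitem[OA]{OA} OpenAI, \emph{Projective-space bases of Lagrangian fibrations}, preprint, 2026.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\bibitem[Y]{Y} K. Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math. 45 (2006), 1--30.

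\bibitem[Z]{Z} Yu. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983), 193--220.

\end{thebibliography}

\end{document}
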